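\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage[labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}

\title{An Elementary Proof of the Polyhedral Characterization\\
of Reversible Hinged Dissections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of Akiyama, Demaine, and Langerman
  that the pairs of polygons with a reversible hinged dissection are exactly
  the pairs of noncrossing nets of a polyhedron.  The known proof constructs a
  curve separating two cut trees, and it invokes the Burago--Zalgaller
  embedding theorem, which rests on the Nash--Kuiper theorem.  We use neither.
  The dissection comes from cutting one net along the tree of the other.
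  The polyhedron comes from folding Voronoi cells, like umbrellas, into
  disjoint convex regions of space.
\end{abstract}

\section{Introduction}

A \emph{hinged dissection} \cite{Frederickson} of two polygons $A$ and $B$ is
a chain of polygonal pieces, pinned together at corners, that tiles $A$ in one
position and $B$ in another.  It is \emph{reversible} if the change of position
turns the figure inside out: the outline of each polygon becomes the system of
cuts inside the other.  The classical example is Dudeney's four-piece
dissection of a triangle into a square.  Any two polygons of equal area have a
hinged dissection \cite{Abbott}; the reversible ones were singled out by
Akiyama and Nakamura \cite{AN}.

Akiyama, Langerman, and Matsunaga \cite{ALM} obtained reversible dissections by
unfolding one polyhedron along two cut trees that do not cross.  Akiyama,
Demaine, and Langerman \cite{ADL} proved that there are no others.  Their
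proof, the only one we know of, has two substantial ingredients.  To pass from
nets to a dissection, it builds a closed curve between the two trees, by
offsetting and shortcutting a tour of one of them, and shows that the order of
the vertices on this curve is forced.  To pass from a dissection to nets, it
glues the pieces into a sphere and realizes that sphere in $\R^3$ by a theorem
of Burago and Zalgaller \cite{BZ}.  The proof of that theorem uses acute
triangulations, the Nash--Kuiper theorem, and separate constructions at
vertices of positive and of negative curvature; see \cite{LT} for an account.

This paper removes both ingredients.  Specifically, we prove the following.

\begin{enumerate}
\item The characterization of \cite{ADL} (Theorem~\ref{thm:main}).
  In place of the separating curve, we use only that a tree touching the
  boundary of a polygon $n$ times cuts it into $n$ pieces
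  (Lemma~\ref{lem:nets}).
\item Every sphere glued from Euclidean triangles is isometric to a polyhedron
  embedded in $\R^3$ (Theorem~\ref{thm:embed}).  This is the case of the
  Burago--Zalgaller theorem that the characterization needs.  Our proof quotes
  only Tutte's spring theorem and basic facts about planar Voronoi diagrams,
  and it treats all vertices alike.
\item The monotone and nondegenerate variants from \cite{ADL}
  (Theorems~\ref{thm:monotone} and~\ref{thm:nondegenerate}).  For these, as in
  \cite{ADL}, we quote Alexandrov's theorem.
\end{enumerate}

A reader who grants the Burago--Zalgaller theorem, as \cite{ADL} does, can skip
Section~\ref{sec:embed}.  What remains of the proof takes about a page.

Several of our tools are borrowed.  Gluing the pieces along both outlines is the
idea of \cite{ADL}, and the two disks that we use for it are the trunk and
conjugate trunk of \cite{ALM}.  The tiling by mirror-image Voronoi triangles
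comes from the proof of Zalgaller's folding theorem in Petrunin and Yashinski
\cite{PY}, where the surface may pass through itself.  Empty diametral disks
are a standard device in mesh generation \cite{Ruppert}.  Lifting a Tutte
drawing by Maxwell's method is a standard route to Steinitz's theorem
\cite{RG}.  Raising circumcenters along normals and pleating the surface in
between is due to Burago and Zalgaller \cite{BZ}.  Bern and Hayes \cite{BH}
gave a related construction of layered flat foldings, which yields nearly
isometric embeddings.  The step that we believe to be new is to put the Voronoi
sites at the vertices of a tiny convex polyhedron, so that their Voronoi
regions in space rule out self-intersections.

\section{Noncrossing Nets}

We begin with definitions.  Polygons are simple.  A \emph{polyhedral sphere} is
an oriented sphere glued edge to edge from finitely many Euclidean triangles.
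Its \emph{vertices} are the points of total angle other than $2\pi$.
A \emph{polyhedron} is a polyhedral sphere embedded in $\R^3$ with finitely
many flat faces; doubly covered convex polygons also count as convex polyhedra.
A \emph{cut tree} is a polygonal tree on the surface that contains every
vertex.  If cutting along it leaves a surface congruent to a polygon $A$, then
$A$ is a \emph{net}.  Two nets are \emph{noncrossing} if their cut trees have
finitely many common points, and around each of these the edges of each tree
are consecutive.

\begin{lemma}\label{lem:nets}
  Let $A,B$ be noncrossing nets of a polyhedral sphere $S$, with cut trees
  $T_A,T_B$.  The common points of the trees can be numbered
  $h_1,\dots,h_n=h_0$ so that $T_A\cup T_B$ cuts $S$ into $n\ge3$ polygons
  $Q_1,\dots,Q_n$, where the counterclockwise boundary of $Q_i$ is an arc $a_i$
  along $T_A$ from $h_{i-1}$ to $h_i$, followed by an arc $b_i$ along $T_B$
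  back to $h_{i-1}$.  These polygons tile both $A$ and $B$, with
  counterclockwise boundaries
  \begin{equation}\label{eq:rev}
    \partial A=a_1a_2\cdots a_n,\qquad \partial B=b_n\cdots b_2b_1 .
  \end{equation}
\end{lemma}

\begin{proof}
The common points include all vertices of $S$, of which there are at least
three by Gauss--Bonnet.  They also include all leaves of $T_B$, because the
total angle at such a leaf is an interior angle of $B$, hence less than $2\pi$.

Cut $S$ along $T_A$.  At each common point, the edges of $T_B$ lie in a single
sector of $T_A$.  So $T_B$ survives as a tree in $A$ that touches $\partial A$
at exactly one copy of each common point.  Number these points
counterclockwise.  Let $a_i$ be the arc of $\partial A$ from $h_{i-1}$ to
$h_i$, and $b_i$ the path in $T_B$ from $h_i$ to $h_{i-1}$.  Together they
bound a polygon $Q_i$.  No branch of $T_B$ enters the interior of $Q_i$, for it
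would have to end in a leaf there.  So $Q_1,\dots,Q_n$ are bounded faces of the
plane graph $T_B\cup\partial A$.  This graph is a tree plus $n$ arcs, so it has
no other bounded faces.

By symmetry, the same pieces tile $B$, with the arcs $b_i$ laid end to end
along $\partial B$.  The only one of these arcs that starts where $b_i$ ends
is $b_{i-1}$, which gives~\eqref{eq:rev}.
\end{proof}

\section{Folding a Sphere into a Polyhedron}\label{sec:embed}

To embed a polyhedral sphere, we divide it into cells around finitely many
\emph{sites}, move the sites to the vertices of a tiny convex polyhedron, and
pleat each cell into the Voronoi region of its site.  Pleating can narrow an
angle but cannot widen it, so the convex polyhedron must bend little enough at
every edge.  We make it almost flat, except for one hexagonal pyramid that
closes it up.

The first lemma provides the cells.  We use the same letter for a triangle of a
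triangulation and for its node in the dual graph.

\begin{lemma}\label{lem:cells}
  Every polyhedral sphere $S$ has a simplicial triangulation $\D$, whose nodes
  we call sites, and a drawing $G$ of the dual graph with these properties.
  \begin{enumerate}
  \item[(a)] For each edge $vw$ of $\D$, the dual edge $xy$ is the common base
    of two mirror-image Euclidean triangles $vxy$ and $wxy$.  All these
    triangles together tile $S$.
  \item[(b)] Write $\theta_{vw}=\angle xvy$.  Some site $u$ has exactly six
    neighbors $w_1,\dots,w_6$, in cyclic order, with
    $\theta_{uw_i}>54^\circ$ and $\theta_{w_iw_{i+1}}>117^\circ$ for all $i$.
  \end{enumerate}
\end{lemma}

\begin{proof}
Fix a simplicial triangulation of $S$ by Euclidean triangles, which we call
\emph{plates}, and view each plate in its own plane.  Put a site at each corner.
On each side, put sites at a small distance $r$ from both ends, and fill the
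stretch between these two with sites at a much smaller spacing.  The sites
divide the sides into \emph{links}.  In each plate, the closed disk that has a
link as diameter contains no other site.  Indeed, for a link at a corner, the
disk lies within distance $r$ of that corner, with equality only at the other
end of the link; the remaining disks are too small to reach another side.

In one plate, add a site $u$ outside all these disks, and sites
$w_1,\dots,w_6$ forming a tiny regular hexagon centered at $u$.  Then perturb
the noncorner sites by a much smaller amount, keeping them on their sides, so
that no plate has four cocircular sites.  (Move them one at a time; each must
avoid finitely many circles.)  Take the Delaunay triangulation of the sites of
each plate.  Its boundary edges are the links, so these triangulations form a
simplicial subdivision $\D$ of $S$.

Consider the Voronoi diagram of the sites of one plate.  The midpoint of a link
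has the two ends of the link as its only nearest sites.  As Voronoi cells are
convex, the diagram meets the boundary of the plate only at these midpoints,
where its unbounded edges leave at right angles.  The bounded part of the
diagram is connected, so it lies inside the plate.  Clip each diagram to its
plate.  The clipped edges join in pairs into straight segments across the links,
and we obtain $G$.  Joining each site to the edges of its cells gives~(a).

The six nearly equilateral triangles $uw_iw_{i+1}$ have empty circumcircles, so
they belong to $\D$, and $\theta_{uw_i}$ is close to $60^\circ$.  The edge dual
to $w_iw_{i+1}$ runs outward from the circumcenter of $uw_iw_{i+1}$ to a point
$y$ equidistant from $w_i$ and a site outside the hexagon.  As the hexagon
shrinks, $|w_iy|$ stays bounded away from zero, so $\theta_{w_iw_{i+1}}$ tends
to $30^\circ+90^\circ$.  This gives~(b).
\end{proof}

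Next we realize $\D$ as a convex polyhedron.  We use \emph{Tutte's spring
theorem} \cite{Tutte,Floater}: if the boundary nodes of a simplicially
triangulated disk are placed in order at the corners of a strictly convex
polygon, then the interior nodes can each be placed at the average of their
neighbors, and this placement draws the disk as a triangulation of the polygon.

\begin{lemma}\label{lem:convex}
  There are points $p_v\in\R^3$, one for each site, such that each triangle $x$
  of $\D$ spans a plane with a unit normal $\nu_x$ satisfying
  \begin{equation}\label{eq:convex}
    \langle \nu_x,\,p_v-p_s\rangle>0
    \qquad\text{for all sites $v\in x$ and $s\notin x$,}
  \end{equation}
  and $0<\angle(\nu_x,\nu_y)<\theta_{vw}$ whenever $x$ and $y$ share the edge
  $vw$.
\end{lemma}

\begin{proof}
Remove the six triangles at $u$.  Draw the remaining disk by Tutte's theorem in
a regular hexagon of inradius $1$ centered at the origin, and let $\bar v$ be
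the position of $v$.  Choose an affine function $\ell_x$ for each triangle $x$
of the disk so that
\[
  \ell_y(z)-\ell_x(z)=\det(\bar w-\bar v,\;z-\bar v)
\]
whenever $x$ is on the left and $y$ on the right of the directed edge $vw$.
This is possible because the disk is simply connected and, around an interior
node $v$, the differences add up to
$\det\bigl(\sum_w(\bar w-\bar v),\,z-\bar v\bigr)=0$.  Let $g$ equal $\ell_x$ on
each $x$.  On two adjacent triangles we have $g=\min(\ell_x,\ell_y)$ with
$\ell_x\ne\ell_y$.  Hence $g$ is concave, and $g<\ell_x$ outside $x$.

Put $p_u=(0,0,-2)$ and $p_v=(\bar v,\varepsilon g(\bar v))$ for $v\ne u$, with
$\varepsilon>0$ small.  For the triangles of the disk, \eqref{eq:convex} holds
with upward normals because $g<\ell_x$ outside $x$.  For the six triangles at
$u$, it holds with outward normals at $\varepsilon=0$, and so for small
$\varepsilon$.  By \eqref{eq:convex}, adjacent normals differ.  As
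$\varepsilon\to0$, the upward normals tend to $(0,0,1)$ and the other six to
$(2e_i,-1)/\sqrt5$, where the $e_i$ are the outward unit normals of the hexagon.
So $\angle(\nu_x,\nu_y)$ tends to $\arccos(3/5)<54^\circ$ at $uw_i$, to
$\arccos(-1/\sqrt5)<117^\circ$ at $w_iw_{i+1}$, and to $0$ at every other edge.
\end{proof}

The last lemma folds a triangle like a paper fan and records where its base
goes.

\begin{lemma}\label{lem:fan}
  Let $\rho>0$, and let $\Theta$ be the angle at $(0,\rho)$ of the triangle
  with base $[t_0,t_1]\times\{0\}$.  Any planar wedge with apex $m$ and angle
  $\Phi\in(0,\Theta)$ contains a simple unit-speed polygonal path $\gamma(t)$,
  $t_0\le t\le t_1$, from one side of the wedge to the other, with
  \[ |\gamma(t)-m|^2=t^2+\rho^2 . \]
  The path has inner vertices, and they all lie in the open wedge.  They can be
  chosen to vary continuously under small changes of $\rho$ and $\Phi$.
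\end{lemma}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[scale=0.95]
    \fill[yellow!20] (0,0)--(0:2)--(60:4)--cycle;
    \draw (0:2)--(0,0)--(60:4);
    \foreach \a/\r in {16.5/2.086,25.5/2.216,34.5/2.427,43.5/2.757}
      \draw[dashed] (0,0)--(\a:\r);
    \draw[very thick,blue] (0:2)--(60:4);
    \node at (3.2,1.2) {$\longrightarrow$};
    \begin{scope}[xshift=4.6cm,yshift=0.3cm,scale=1.4]
      \draw (0:4.2)--(0,0)--(24:4.3);
      \draw[dashed] (0,0)--(16.5:2.427) (0,0)--(7.5:2.757);
      \draw[very thick,blue] (0:2)--(16.5:2.086)--(7.5:2.216)
        --(16.5:2.427)--(7.5:2.757)--(24:4);
      \node[left] at (0,0) {$m$};
      \node at (15:3.5) {$\gamma$};
    \end{scope}
  \end{tikzpicture}
  \caption{Lemma~\ref{lem:fan} with $\Theta=60^\circ$, $\Phi=24^\circ$, and
    $k=2$.}
  \label{fig:fan}
\end{figure}

\begin{proof}
Refer to Figure~\ref{fig:fan}.  Suppose first that $0\notin(t_0,t_1)$.  Fix
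$k\ge1$ so large that $\eta=(\Theta-\Phi)/2k<\Phi$.  Divide the triangle from
its apex into $2k+1$ sectors, the first and last of angle $(\Phi+\eta)/2$ and
the others of angle $\eta$.  Lay them in the wedge with their apex at $m$,
alternately forward and backward.  The creases land at angles $(\Phi\pm\eta)/2$,
and the far side lands at angle $\Phi$.  The image $\gamma$ of the base is
simple, because its distance from $m$ is strictly monotone.

If $0\in(t_0,t_1)$, split the triangle along its altitude, split the wedge in
the same ratio of angles, and fold each part as above.  The two paths meet only
at $\gamma(0)$.  In both cases, the construction is continuous in $\rho$ and
$\Phi$ for fixed $k$.
\end{proof}

\begin{theorem}[Burago and Zalgaller]\label{thm:embed}
  Every polyhedral sphere $S$ is isometric to a polyhedron embedded in $\R^3$.
\end{theorem}

\begin{proof}
Apply Lemmas~\ref{lem:cells} and~\ref{lem:convex}, and let $\delta>0$ be small.
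We define $f\colon S\to\R^3$ and then check that it is injective.

\emph{The map.}
Send each site $v$ to $\delta p_v$.  By Lemma~\ref{lem:cells}(a), the three
segments from a node $x$ of $G$ to its sites have a common length $R_x$.  Send
$x$ to the point $q_x$ at distance $R_x$ from the images of these sites, on the
side of their plane to which $\nu_x$ points.  Then $q_x\to R_x\nu_x$ as
$\delta\to0$.

Now let $xy$ be dual to $vw$.  Let $d$ be the altitude of $vxy$ from $v$, and
parametrize $xy$ by the signed distance $t\in[t_x,t_y]$ from its foot.  Let $m$
be the midpoint of $\delta p_v$ and $\delta p_w$, and put
$\rho^2=d^2-|\delta p_v-m|^2$.  The points $q_x$ and $q_y$ lie in the plane
bisecting $\delta p_v$ and $\delta p_w$, at squared distances $t_x^2+\rho^2$ and
$t_y^2+\rho^2$ from $m$.  Apply Lemma~\ref{lem:fan} to the wedge $q_xmq_y$.
This is allowed because, as $\delta\to0$, we have $\rho\to d$ and so
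$\Theta\to\theta_{vw}$, while $\Phi\to\angle(\nu_x,\nu_y)\in(0,\theta_{vw})$.
We get a path $\gamma$ from $q_x$ to $q_y$.  By the continuity in the lemma, we
may assume that each inner vertex of $\gamma$ converges to a combination of
$\nu_x$ and $\nu_y$ with positive coefficients.

Map $xy$ onto $\gamma$, and extend $f$ linearly along the segments from $v$ and
$w$ to $xy$.  By Pythagoras,
\[
  |\gamma(t)-\delta p_v|^2=|\gamma(t)-\delta p_w|^2=t^2+d^2 ,
\]
which is the squared distance from $v$ or $w$ to the point $t$ of $xy$.  So each
segment of $\gamma$ spans, with $\delta p_v$ or $\delta p_w$, a triangle
congruent to the one mapped onto it.  Thus $f$ is continuous and is an isometry
on each triangle of a finite subdivision of $S$.

\emph{Injectivity.}
For any point $z$ and sites $v,s$,
\begin{equation}\label{eq:near}
  |z-\delta p_s|^2-|z-\delta p_v|^2
  =2\delta\langle z,\,p_v-p_s\rangle+\delta^2\bigl(|p_s|^2-|p_v|^2\bigr).
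\end{equation}
By \eqref{eq:convex}, for small $\delta$ this is positive when $z=q_x$,
$v\in x$, and $s\notin x$.  It is also positive when $z$ is an inner vertex of
the path $\gamma$ for $vw$ and $s\ne v,w$, since then $s$ is missing from at
least one of $x$ and $y$.  Being affine in $z$, it is then positive on all of
$\gamma$ except perhaps the ends.  So the images of sites nearest to $q_x$ are
exactly the three belonging to $x$, and those nearest to any point of $\gamma$
other than its ends are exactly $\delta p_v$ and $\delta p_w$.  As each $\gamma$
is simple, $f$ is injective on $G$.

Let $V_v$ be the Voronoi region of $\delta p_v$ in $\R^3$.  We have just seen
that $f$ maps the cycle of $G$ around $v$ into $\partial V_v$, and it maps the
cell inside that cycle onto the cone from $\delta p_v$ over the image of the
cycle.  Because $V_v$ is convex with $\delta p_v$ in its interior, $f$ maps the
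open cell injectively into the interior of $V_v$.  These interiors are disjoint
from one another and from $f(G)$.  Hence $f$ is an embedding.
\end{proof}

\section{Reversible Hinged Dissections}

As in \cite{ADL}, the chain of a reversible dissection is cyclic.  It has pieces
$Q_1,\dots,Q_n$, with $n\ge3$ and a hinge $h_i$ between $Q_i$ and $Q_{i+1}$,
and the hinges lie on $\partial A$ and on $\partial B$ in opposite cyclic
orders.  One hinge is opened to move the chain, and nothing is required of the
motion in between.

Reversibility amounts to saying that the two hinges of each $Q_i$ split its
boundary into arcs $a_i$ and $b_i$ satisfying~\eqref{eq:rev}.  Indeed, draw a
simple polygonal path $c_i$ from $h_{i-1}$ to $h_i$ through the interior of
$Q_i$.  In $A$, it separates the arc of $\partial A$ between these hinges from
all other pieces, because each of them holds some third hinge.  So this arc is
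an arc $a_i$ of $\partial Q_i$.  The rest of $\partial Q_i$ consists of cuts of
$A$, so it is exposed in $B$.  Conversely, \eqref{eq:rev} says that outlines and
cuts trade places.

\begin{theorem}[Akiyama, Demaine, and Langerman]\label{thm:main}
  A reversible hinged dissection of polygons $A$ and $B$ exists if and only if
  some polyhedron has $A$ and $B$ as noncrossing nets.
\end{theorem}

\begin{proof}
Suppose the dissection is given.  The path $c_i$ splits $Q_i$ into an $a$-half
and a $b$-half.  In $A$, the paths $c_i$ form a simple closed curve, which
bounds a disk $D_A$ tiled by the $b$-halves.  In $B$, they bound a disk $D_B$
tiled by the $a$-halves.  Glue $D_A$ to $D_B$ along corresponding paths to get
a polyhedral sphere $S$.

Let $T_B\subset D_A$ be the union of the arcs $b_i$.  It is connected, because
consecutive arcs share a hinge.  It has no cycle, because a cycle would enclose
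a $b$-half, whereas every $b$-half has a side $c_i$ on $\partial D_A$.  So $T_B$
is a tree, and so is the union $T_A\subset D_B$ of the arcs $a_i$.  These trees
lie in complementary disks and touch the common boundary only at the hinges, so
they do not cross.  Cutting along $T_A$ frees the $a$-halves from one another
and leaves each attached to $D_A$ along its $c_i$.  The result is $A$.  In
particular $S$ is flat off $T_A$, so $T_A$ is a cut tree with net $A$.  Likewise
$T_B$ is a cut tree with net $B$.  Finally, Theorem~\ref{thm:embed} turns $S$
into a polyhedron.\footnote{Like the polyhedra used in \cite{ADL}, this one has
  corners of total angle $2\pi$, which need no cuts.  To make both trees visit
  such a corner anyway, draw through it a polygonal chord of a piece from $a_i$
  to $b_i$.  Add the part between $a_i$ and the corner to $T_A$, and the rest to
  $T_B$.  The trees remain noncrossing, and the nets only acquire slits.}

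Conversely, given noncrossing nets, hinge the pieces of Lemma~\ref{lem:nets} at
the points $h_i$.  By \eqref{eq:rev}, the hinges hold in both $A$ and $B$, and
the dissection is reversible.
\end{proof}

\section{Monotone and Nondegenerate Dissections}

The other two characterizations in \cite{ADL} can be read off the same sphere
$S$.  Note that if a dissection comes from two nets by Lemma~\ref{lem:nets},
then the gluing above restores the original sphere and trees.  We use
\emph{Alexandrov's theorem} \cite{Alexandrov}: a polyhedral sphere is isometric
to a convex polyhedron exactly when no total angle exceeds $2\pi$.

A reversible dissection is \emph{monotone} if no angle between $c_i$ and
$c_{i+1}$, measured on the side of the $b$-halves, decreases from $A$ to $B$.

\begin{theorem}\label{thm:monotone}
  A monotone reversible hinged dissection of $A$ and $B$ exists if and only if
  some convex polyhedron has $A$ and $B$ as noncrossing nets.
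\end{theorem}

\begin{proof}
Let $\alpha_i$ and $\beta_i$ be the angles of $D_A$ and $D_B$ at $h_i$.  The
angle between $c_i$ and $c_{i+1}$ changes from $\alpha_i$ to $2\pi-\beta_i$, so
it does not decrease exactly when the total angle $\alpha_i+\beta_i$ at $h_i$ is
at most $2\pi$.  Every vertex of $S$ lies on both trees and is therefore a
hinge.  Now apply Alexandrov's theorem.
\end{proof}

A reversible dissection is \emph{nondegenerate} if each hinge touches only two
pieces in each position.  We call two noncrossing nets \emph{nondegenerate} if
every common point of their trees is a leaf of both.  (This is the condition of
\cite{ADL} when all common points are counted as vertices.)

\begin{theorem}\label{thm:nondegenerate}
  A nondegenerate reversible hinged dissection of $A$ and $B$ exists if and only
  if some convex polyhedron has $A$ and $B$ as nondegenerate noncrossing nets.
\end{theorem}

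\begin{proof}
The number of pieces touching $h_i$ in $A$ is one more than its degree in
$T_B$, and symmetrically in $B$.  So the dissection is nondegenerate exactly
when the nets are.  In that case every vertex of $S$ is a leaf of $T_A$, so its
total angle is an interior angle of $A$, and Alexandrov's theorem applies.
\end{proof}

\end{document}
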